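\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Hess}{\mathcal H}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\pagestyle{plain}

\title{Affine pavings and the homology of the Peterson variety: injectivity by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Insko-Tymoczko's theorem that, in every Lie type, the integral homology of the Peterson variety injects into that of the flag variety. Every cell closure can be reached from the whole variety by repeatedly passing to the zero set of a section of a line bundle that is defined on the flag variety. A dimension count then forces injectivity. We construct the paving by affines from scratch, with one triangular change of coordinates. We also show that the same count applies to every regular nilpotent Hessenberg variety, and we recover Insko-Tymoczko's result on Schubert coefficients.
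\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hessenberg varieties are subvarieties of the flag variety $G/B$ that arise in combinatorics, representation theory, and algebraic geometry. De Mari-Procesi-Shayman gave the definition for arbitrary $G$ \cite{DPS}. Among the regular nilpotent ones, the best known is the Peterson variety $P$, which governs the quantum cohomology of flag varieties \cite{Kos96}.

Insko-Tymoczko proved that the Schubert cells cut each regular nilpotent Hessenberg variety into affine spaces, and used this to prove that
\[ i_*: H_*(P;\ZZ) \longrightarrow H_*(G/B;\ZZ) \]
is injective in every Lie type \cite{IT}. To separate the classes of the cells, they intersect each cell closure with the opposite Schubert variety of a Coxeter element. Insko treated type $A$ in the same way \cite{Ins15}, and Harada-Tymoczko had earlier studied the corresponding cohomology classes by localization \cite{HT}. The shortest earlier proof that we know is Goldin-Mihalcea-Singh's version of the intersection argument \cite{GMS}. Once the cells are known, it uses a torus fixed-point argument, the Bruhat order, the duality between the two Schubert bases, and the positivity of intersection multiplicities.

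Our proof, in Theorem \ref{injection}, replaces these four tools with one: the divisor of a section of a line bundle represents its first Chern class. The cell closures $P_J$ are indexed by sets $J$ of simple roots, and $P_{J\setminus\{\alpha\}}$ is cut out of $P_J$ by a single root coordinate. So every rational homology class of $P$ is the cap product of $[P]$ with a class restricted from $G/B$. Since homology and cohomology have the same total dimension, the restricted classes fill $H^*(P;\QQ)$, and this is dual to injectivity. We never evaluate a pairing, and we need no information about the cohomology of $G/B$.

The root coordinates on $P$ are familiar from work of Peterson and Kostant \cite{Kos96}; see also \cite{AZ}. It is also known that the Poincar\'e dual of one regular nilpotent Hessenberg variety in another is a multiple of a product of roots \cite{AHMMS}, \cite[Section 3]{EHNT}. There the formula is obtained after surjectivity and Poincar\'e duality have been proved. Our observation is that the deduction can be run in the opposite direction.

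The paving is Theorem \ref{paving}. It is due to Tymoczko in classical types \cite{Tym07}, and to Precup \cite{Pre13} and Insko-Tymoczko in general. Our proof combines Insko-Tymoczko's grading by height with the $\mathfrak{sl}_2$ lemma used by Precup. It needs neither the type-by-type rank calculations of \cite{IT} nor the analysis of unipotent orbits and the theorem of Bass-Haboush used in \cite{Pre13}. A related elimination in type $A$ appears in \cite{CDHR}.

The dimension count is not special to $P$. Theorem \ref{general} applies it to every regular nilpotent Hessenberg variety, giving injectivity in homology, surjectivity in rational cohomology, and rational Poincar\'e duality together. The surjectivity was announced by Peterson. Abe-Horiguchi-Masuda-Murai-Sato proved it, along with the duality, using equivariant cohomology and the freeness of ideal arrangements \cite{AHMMS}. Another approach compares regular nilpotent with regular semisimple Hessenberg varieties by means of the decomposition theorem \cite{BrCh,BaCr,VX}. Our argument uses one algebraic cycle for each cell. Thus all of the theorems below are known. What is new, as far as we know, is the proof of Theorems \ref{injection} and \ref{general}.

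The sections are arranged as follows. Section \ref{section:background} fixes notation and states two textbook facts. Section \ref{section:paving} constructs the paving and Section \ref{section:peterson} completes the proof of the main theorem. The last two sections are supplements on which that proof does not depend. Section \ref{section:general} treats arbitrary Hessenberg spaces, and Section \ref{section:schubert} recovers the partial Schubert expansions of \cite{IT}. We do not discuss the separate results of \cite{IT} on singular points of Schubert varieties.

\section{Background}\label{section:background}

\subsection{Notation}
Throughout, $G$ is a connected reductive group over $\CC$, with Borel subgroup $B$, maximal torus $T\subseteq B$, and Weyl group $W$. We write $\fg\supseteq\fb\supseteq\fu$ for the Lie algebras of $G$, of $B$, and of the unipotent radical of $B$, and $g\cdot x$ for the adjoint action. The positive, negative, and simple roots are $\Phi^+$, $\Phi^-$, and $\Delta$. The \emph{height} of a root is the sum of its coordinates in the basis $\Delta$. It defines a Lie algebra grading $\fu=\bigoplus_{k\geq1}\fu(k)$.

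For $w\in W$ let $C_w=BwB/B$ be the Schubert cell and $X_w=\bigsqcup_{v\leq w}C_v$ its closure. Put $\Phi_w=\Phi^+\cap w\Phi^-$ and $\fu_w=\bigoplus_{\alpha\in\Phi_w}\fg_\alpha$. Then
\begin{equation}\label{splitting}
\fu=\fu_w\oplus(\fu\cap w\cdot\fb),
\end{equation}
and $\xi\mapsto\exp(-\xi)wB$ is an isomorphism of varieties $\fu_w\to C_w$ (see \cite[Section 28]{Hum}).

Varieties are reduced but may be reducible. If $V$ is projective of pure dimension, then $[V]$ is the sum of the fundamental classes of its components.

\subsection{Hessenberg varieties}
Choose a nonzero $E_\alpha\in\fg_\alpha$ for each $\alpha\in\Delta$ and set $N=\sum_{\alpha\in\Delta}E_\alpha$.

\begin{definition}
A \emph{Hessenberg space} is a $B$-stable subspace $H\subseteq\fg$ containing $\fb$. We write $H=\fb\oplus\bigoplus_{\beta\in M_H}\fg_\beta$ with $M_H\subseteq\Phi^-$. The associated \emph{regular nilpotent Hessenberg variety} and its \emph{cells} are
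\[ \Hess(N,H)=\{gB\in G/B: g^{-1}\cdot N\in H\}, \qquad C_{w,H}=C_w\cap\Hess(N,H). \]
We denote the inclusion of $\Hess(N,H)$ in $G/B$ by $i$.
\end{definition}

Every regular nilpotent element is conjugate to $N$, and conjugating $N$ only translates the variety, so this choice loses no generality.

\subsection{Two facts about homology}

\begin{fact}[{\cite[Example 19.1.11]{Ful}}]\label{fact:paving}
Suppose a projective variety $V$ is paved by affines, meaning that it has a filtration by closed subsets whose successive differences are affine spaces. Then the classes of the closures of these affine spaces form a $\ZZ$-basis of $H_*(V;\ZZ)$.
\end{fact}

\begin{fact}[{\cite[Sections 2.5 and 19.1]{Ful}}]\label{fact:divisor}
Let $\mathcal L$ be a line bundle on an irreducible projective variety $V$. If the zero set of a section of $\mathcal L$ is an irreducible hypersurface $D$, then $c_1(\mathcal L)\frown[V]=m[D]$ in $H_*(V;\ZZ)$, where $m\geq1$ is the order of vanishing along $D$.
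\end{fact}

\section{Affine pavings of Hessenberg varieties}\label{section:paving}

In this section we show that the equations of $C_{w,H}$ become linear after a change of coordinates on $C_w$. We start with a standard consequence of Kostant's principal $\mathfrak{sl}_2$-triple \cite{Kos59}, which controls the linear part of those equations.

\begin{lemma}\label{sl2}
For each $k\geq1$ we have $[\fu(k),N]=\fu(k+1)$.
\end{lemma}

\begin{proof}
Choose $h=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ on which every simple root takes the value $2$. Choose $F_\alpha\in\fg_{-\alpha}$ with $[E_\alpha,F_\alpha]=\alpha^\vee$. A difference of simple roots is never a root, so $(N,h,\sum c_\alpha F_\alpha)$ satisfies the $\mathfrak{sl}_2$ relations. The weight space of $\fg$ of weight $2k$ is $\fu(k)$. In a finite-dimensional $\mathfrak{sl}_2$-module, the raising operator maps the space of weight $j$ onto the space of weight $j+2$ whenever $j\geq0$.
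\end{proof}

\begin{theorem}\label{paving}
The cell $C_{w,H}$ is nonempty if and only if $w^{-1}\Delta\subseteq\Phi^+\cup M_H$. In that case it is isomorphic to $\CC^{d_w}$, where
\[ d_w=|\Phi_w\cap wM_H|=|\{\beta\in M_H: w\beta\in\Phi^+\}|. \]
\end{theorem}

\begin{proof}
The isomorphism $\fu_w\cong C_w$ identifies $C_{w,H}$ with
\[ \{\xi\in\fu_w:\exp(\ad\xi)N\in w\cdot H\}. \]
The height-one component of $\exp(\ad\xi)N$ is $N$, and $\fu\cap w\cdot H$ is a sum of root spaces. So the cell is empty unless $N\in w\cdot H$, in which case it contains $\xi=0$. This proves the first claim.

Assume $N\in w\cdot H$. Then the graded vector space $V=\fu/(\fu\cap w\cdot H)$ vanishes in height one. The cell is the zero set of the map $L+R:\fu_w\to V$, where
\[ L(\xi)=[\xi,N] \qquad\text{and}\qquad R(\xi)=\sum_{j\geq2}\frac{(\ad\xi)^jN}{j!}. \]
By Lemma \ref{sl2} the space $[\fu,N]$ maps onto $V$. The second summand of \eqref{splitting} contributes nothing, since $[w\cdot\fb,N]\subseteq w\cdot H$. Hence $L$ is surjective, and it has a linear right inverse $s$ that lowers height by one.

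Put $\varphi(\xi)=\xi+sR(\xi)$. Every term of $R$ involves $\xi$ at least twice, so the height-$k$ component of $sR(\xi)$ depends only on the components of $\xi$ of height less than $k$. Thus $\varphi$ is a polynomial automorphism of $\fu_w$, which can be inverted one height at a time. Since $L\circ\varphi=L+R$, it carries the cell onto the vector space $\ker L$. Finally \eqref{splitting} gives $V\cong\fu_w/(\fu_w\cap w\cdot H)$, so $\dim\ker L=\dim(\fu_w\cap w\cdot H)=d_w$.
\end{proof}

\begin{corollary}\label{basis}
The classes $[\overline{C_{w,H}}]$ of the nonempty cells form a $\ZZ$-basis of the homology of $\Hess(N,H)$. Every irreducible component of $\Hess(N,H)$ has dimension $|M_H|$.
\end{corollary}

\begin{proof}
Listing $W$ in order of increasing length gives a paving, so Fact \ref{fact:paving} applies. Locally on $G/B$ the variety is defined by $\dim\fg/H$ equations. Hence each component has dimension at least $\dim G/B-\dim\fg/H=|M_H|$. No cell has larger dimension.
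\end{proof}

\section{Cells and homology of the Peterson variety}\label{section:peterson}

We now identify the cell closures of the Peterson variety and prove the main theorem. For $J\subseteq\Delta$ define
\[ \fP_J=\fb\oplus\bigoplus_{\alpha\in J}\fg_{-\alpha} \qquad\text{and}\qquad P_J=\Hess(N,\fP_J). \]
The \emph{Peterson variety} is $P=P_\Delta$.

\subsection{The cell closures}
Let $w_I$ be the longest element of the subgroup of $W$ generated by the reflections in $I\subseteq\Delta$. It is an involution that exchanges $I$ and $-I$, and it permutes the positive roots outside the span of $I$. The next lemma is well known (see \cite{HT,GMS}).

\begin{lemma}\label{closures}
The nonempty cells of $P$ are the $P\cap C_{w_J}$ with $J\subseteq\Delta$. The variety $P_J$ is irreducible of dimension $|J|$, is the closure of $P\cap C_{w_J}$, and meets only those Schubert cells $C_{w_I}$ with $I\subseteq J$.
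\end{lemma}

\begin{proof}
We apply Theorem \ref{paving} to $\fP_J$. Suppose $w^{-1}\Delta\subseteq\Phi^+\cup(-J)$, and define $I\subseteq J$ by $w^{-1}\Delta\cap\Phi^-=-I$. The remaining roots in $w^{-1}\Delta$ are positive and, by linear independence, lie outside the span of $I$. Hence $w_Iw^{-1}\Delta\subseteq\Phi^+$, which forces $w=w_I$. Conversely each $w_I$ with $I\subseteq J$ gives a nonempty cell of $P_J$, of dimension $|I|$.

By Corollary \ref{basis} all components of $P_J$ have dimension $|J|$. Only one cell has that dimension, so $P_J$ is the closure of $P_J\cap C_{w_J}$. This cell is closed in the affine space $P\cap C_{w_J}$ and has the same dimension, so the two coincide.
\end{proof}

\subsection{The homology injection}
For $Y=\Hess(N,H)$ consider the subspace
\[ A(Y)=\{\,i^*a\frown[Y] : a\in H^*(G/B;\QQ)\,\}\subseteq H_*(Y;\QQ). \]
It contains $[Y]$ and is stable under cap product with classes restricted from $G/B$.

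\begin{lemma}\label{count}
Suppose that $A(Y)=H_*(Y;\QQ)$. Then
\begin{enumerate}
\item $i^*:H^*(G/B;\QQ)\to H^*(Y;\QQ)$ is surjective,
\item cap product with $[Y]$ is an isomorphism $H^*(Y;\QQ)\to H_*(Y;\QQ)$, and
\item $i_*:H_*(Y;\ZZ)\to H_*(G/B;\ZZ)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[ \dim A(Y)\leq\dim\operatorname{im}(i^*)\leq\dim H^*(Y;\QQ)=\dim H_*(Y;\QQ). \]
The two ends agree by hypothesis, which proves (1) and (2). The transpose of $i^*$ is the rational push-forward, which is therefore injective. This gives (3), because $H_*(Y;\ZZ)$ is torsion-free by Corollary \ref{basis}.
\end{proof}

\begin{theorem}\label{injection}
In every Lie type, the map $i_*:H_*(P;\ZZ)\to H_*(G/B;\ZZ)$ is injective.
\end{theorem}

\begin{proof}
Let $\alpha\in J\subseteq\Delta$ and put $I=J\setminus\{\alpha\}$. The one-dimensional $B$-module $\fP_J/\fP_I$ defines a line bundle $\mathcal L=G\times_B(\fP_J/\fP_I)$ on all of $G/B$. Over $P_J$ this bundle has the section
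\[ gB\longmapsto[\,g,\ g^{-1}\cdot N+\fP_I\,], \]
whose zero set is $P_I$ by definition. Lemma \ref{closures} and Fact \ref{fact:divisor} give
\[ i^*c_1(\mathcal L)\frown[P_J]=m[P_I] \qquad\text{with } m\geq1. \]
Starting from $[P_\Delta]=[P]$ and removing one root at a time, we find that $A(P)$ contains every $[P_J]$. These classes span $H_*(P;\QQ)$ by Corollary \ref{basis} and Lemma \ref{closures}. Now apply Lemma \ref{count}.
\end{proof}

\begin{example}
For $G=SL_2$ we have $P=\mathbb P^1$ and $\mathcal L$ is the tangent bundle. The section is the vector field defined by $N$, which has a double zero, so $m=2$. This is why we count dimensions over $\QQ$ and return to $\ZZ$ only at the end.
\end{example}

\section{Homology of all regular nilpotent Hessenberg varieties}\label{section:general}

In this section we verify the hypothesis of Lemma \ref{count} for every Hessenberg space. The cell closures need no longer be Hessenberg varieties. We cut them out, up to lower cells, with subvarieties of a vector bundle over $G/B$. The construction is modeled on the components of Steinberg's variety of triples \cite{Ste76}. We need the following extension of Fact \ref{fact:divisor} to higher codimension.

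\begin{fact}[{\cite[Sections 8.2 and 19.2]{Ful}}]\label{fact:intersection}
Let $Z$ and $Y$ be closed subvarieties of a smooth irreducible variety $E$, with $Z$ irreducible and $Y$ projective of pure dimension. Let $\zeta\in H^*(E;\ZZ)$ be the class of $Z$ and put $k=\dim Z+\dim Y-\dim E$. Then $\zeta|_Y\frown[Y]$ is represented by a $k$-dimensional algebraic cycle supported on $Z\cap Y$. Each $k$-dimensional irreducible component of $Z\cap Y$ has positive coefficient in this cycle.
\end{fact}

\begin{theorem}\label{general}
The three conclusions of Lemma \ref{count} hold for every regular nilpotent Hessenberg variety $Y=\Hess(N,H)$.
\end{theorem}

\begin{proof}
Consider the $G$-equivariant vector bundle
\[ E=\{(x,gB)\in\fg\times G/B: g^{-1}\cdot x\in H\} \]
over $G/B$, and identify $Y$ with $\{N\}\times Y\subseteq E$. By Corollary \ref{basis} the variety $Y$ has pure dimension and $\dim E=\dim\fg+\dim Y$. Every cohomology class $\zeta$ on $E$ is pulled back from $G/B$, so $\zeta|_Y\frown[Y]$ lies in $A(Y)$.

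Fix a nonempty cell $C_{w,H}$ and let $F$ be the closure of $E\cap(\fb\times C_w)$. The latter is a $B$-equivariant vector bundle over the orbit $C_w$, whose fiber $\fb\cap w\cdot H$ has dimension $\dim\fb-|\Phi_w|+d_w$. So $F$ is an irreducible $B$-stable subvariety of $\fb\times X_w$ of dimension $\dim\fb+d_w$. The action map $q:G\times_BF\to E$ is proper because $G/B$ is complete. Its image $Z$ is therefore closed and irreducible.

Suppose $(x,p)\in F$ and $g\cdot(x,p)\in Y$. Then $g^{-1}\cdot N=x\in\fb$. By Theorem \ref{paving} the variety $\Hess(N,\fb)$ is the single point $B$, so $g\in B$. Thus $Z\cap Y=F\cap Y$, and the fiber of $q$ over each point of this nonempty set is a single point. It follows that
\[ C_{w,H}\subseteq Z\cap Y\subseteq X_w\cap Y \qquad\text{and}\qquad \dim Z=\dim(G\times_BF)=\dim\fg+d_w. \]

Now apply Fact \ref{fact:intersection}, in which $k=d_w$. The cell $C_{w,H}$ is open in $Z\cap Y$, so its closure is a component of dimension $k$. Hence $A(Y)$ contains a class
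\[ m[\overline{C_{w,H}}]+z, \]
where $m\geq1$ and $z$ is supported on $Y\cap(X_w\setminus C_w)$. By Fact \ref{fact:paving} the class $z$ is a combination of the $[\overline{C_{v,H}}]$ with $v<w$. Induction on the length of $w$ shows that $A(Y)$ contains the class of every cell closure. So $A(Y)=H_*(Y;\QQ)$ and Lemma \ref{count} applies.
\end{proof}

\section{Schubert coefficients of the Peterson classes}\label{section:schubert}

Insko-Tymoczko's proof also shows that certain coefficients in the expansion
\[ i_*[P_J]=\sum_{u\in W}a_u[X_u] \]
are nonzero and that others vanish. We include this for completeness. The argument is theirs, stated for arbitrary Coxeter elements as in \cite{GMS}, except that we use the affineness of the cells in place of a torus action.

Let $B^-$ be the Borel subgroup opposite to $B$ and let $X^v=\overline{B^-vB/B}$. We use three standard properties of these varieties (see \cite[Chapters 15--16]{AF}). The codimension of $X^v$ is the length of $v$. The cohomology classes of the $X^v$ form the basis dual to the $[X_v]$. Finally $X^v$ meets $C_u$ only if $v\leq u$, and in that case it contains $uB$.

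\begin{theorem}\label{coefficients}
Let $J,K\subseteq\Delta$ with $|J|=|K|$. Let $v$ be the product, in any order, of the simple reflections indexed by $K$. Then $a_v>0$ if $K=J$, and $a_v=0$ otherwise.
\end{theorem}

\begin{proof}
The element $v$ has length $|K|=\dim P_J$, and $a_v$ is the intersection number of $X^v$ with $P_J$. We have $v\leq w_I$ exactly when $K\subseteq I$. So by Lemma \ref{closures} the set $X^v\cap P_J$ lies in the union of the $C_{w_I}$ with $K\subseteq I\subseteq J$. If $K\neq J$ it is empty and $a_v=0$. If $K=J$ it is a projective variety inside the affine space $C_{w_J}$, hence finite. It contains $w_JB$, so $a_v>0$ by Fact \ref{fact:intersection}.
\end{proof}

\end{document}
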